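\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\id}{\mathrm{id}}

\title{Asymptotic law of shearless curve breakup\\ in the biquadratic nontwist map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The biquadratic nontwist map has one central and two external shearless curves, and three scenarios for their breakup have been found numerically. In this paper, we determine analytically the size of each scenario when the perturbation $b$ is small and the frequency parameter is bounded away from zero. For any analytic frequency profile, we prove that the shearless curve at a nondegenerate nonzero extremum is broken on a parameter set of measure $Cb^2+o(b^2)$, with $C$ explicit. The whole leading term comes from the collision of period-two orbits, while period-one reconnection contributes less than any power of $b$. We also prove that a fourth scenario exists: on an open set of parameters the map has no shearless curve at all, and yet global transport is impossible.
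\end{abstract}

\section{Introduction}

When the frequency profile of an area-preserving map has an extremum, the twist condition fails and the classical KAM theorem does not apply there. The invariant curve located at the extremum, called the shearless curve, is used to model transport barriers in zonal flows and magnetized plasmas \cite{diego1993,horton1998}. A basic problem is to decide for which parameters it exists.

Most of what is known concerns the Standard Nontwist Map (SNM). Its breakup parameters have been computed from periodic orbits \cite{diego1996} and from the orbits of indicator points \cite{shinohara1998,wurm2005}. Averaged Hamiltonians describe two kinds of reconnection, with loops for odd periods and dipoles for even periods \cite{howard1984,morozov2014}. The role of the symmetries is explained in Ref.~\cite{petrisor2001}, and some collision curves are known exactly \cite{shinohara1998}. Numerical work also shows that several shearless curves can coexist near one extremum, and that twist curves can survive a reconnection \cite{wurm2005}. The loss of the symmetric curve therefore does not settle whether a shearless curve remains.

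On the rigorous side, Delshams and de la Llave \cite{delshams2000} proved that a shearless curve of given Diophantine frequency persists along a curve in a two-parameter family. Ref.~\cite{gonzalez2014} extends this to a general theory of nontwist tori. Meandering curves near resonances are constructed in Refs.~\cite{simo1998,kaloshin2026,koval2026,li2026}. To our knowledge, no earlier result gives the asymptotic measure of the breakup set, or excludes all shearless curves in a regime where other invariant curves survive.

The Biquadratic Nontwist Map (BNM) \cite{grimeBNM} has three extrema. Grime, Roberto, Viana, Elskens and Caldas \cite{grime2023} found numerically three breakup scenarios: (a) only the external curves are broken, (b) only the central curve is broken, and (c) all are broken and global transport occurs. They also observed that breakup is related to reconnection-collision sequences.

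In this work, we prove a quantitative form of that relation for small perturbation. We locate the breakup set of each curve up to a remainder of smaller order, and obtain the exact leading measure of every scenario. We also show that the list of three scenarios is incomplete. The proofs do not use the spatial symmetry of the map, so they cover the external curves and other frequency profiles as well.

Sec.~2 defines the shearless curves and gives a criterion that excludes them. The results are stated in Sec.~3. Sec.~4 proves breakup during the period-two collision, and Sec.~5 proves persistence elsewhere. Sec.~6 contains the conclusions, and two technical proofs are left to the appendices.

\section{Shearless curves of the Biquadratic Nontwist Map}

We consider the maps $M$ of the cylinder $\mathbb T\times\mathbb R$, $\mathbb T=\mathbb R/\mathbb Z$, given by
\begin{equation}\label{eq:map}
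x'=x+a\,w(y'),\qquad y'=y-b\sin(2\pi x),
\end{equation}
where $w$ is real analytic and $a,b>0$. They preserve area and are exact, that is, $\oint y\,dx$ takes the same value on a loop and on its image. The BNM has
\[
w(y)=(1-y^2)(1-\epsilon y^2),\qquad \epsilon>0,
\]
and $\epsilon=0$ gives the SNM. At a critical point $y_*$ of $w$ we write $w_0=w(y_*)$ and $w_2=w''(y_*)$. For the BNM,
\begin{subequations}\label{eq:extrema}
\begin{align}
\text{central:}\quad & y_*=0, && w_0=1, && w_2=-2(1+\epsilon),\\
\text{external:}\quad & y_*=\pm\sqrt{\frac{1+\epsilon}{2\epsilon}}, && w_0=-\Lambda, && w_2=4(1+\epsilon),
\end{align}
\end{subequations}
where $\Lambda=(1-\epsilon)^2/(4\epsilon)$.

The map is reversible: $M=R_1R_0$, with the involutions
\[
R_0(x,y)=(-x,\,y-b\sin 2\pi x),\qquad R_1(x,y)=(-x+aw(y),\,y).
\]
The BNM also commutes with $S(x,y)=(x+1/2,-y)$, which exchanges the two external extrema.

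A closed curve is \emph{rotational} if it winds once around the cylinder. No orbit crosses a rotational invariant circle, so one such circle prevents global transport. A \emph{quasiperiodic circle} is the image $\Gamma$ of a rotational $C^1$ embedding $K$ of $\mathbb T$ with $M(K(\theta))=K(\theta+\rho)$, $\rho$ irrational. It need not be a graph. Choose a continuous vector field $\mathbf n$ along $\Gamma$ with $\det(K',\mathbf n)=1$. Area preservation gives
\begin{equation}\label{eq:torsion}
DM\,\mathbf n(\theta)=\mathbf n(\theta+\rho)+T(\theta)K'(\theta+\rho)
\end{equation}
for some function $T$. Its mean is the \emph{torsion} of $\Gamma$. The torsion does not depend on $\mathbf n$, and for an integrable map it is the derivative of the rotation number with respect to the action. As is usual in nontwist KAM theory \cite{gonzalez2014}, a \emph{shearless curve} is a quasiperiodic circle with zero torsion. This property is unaffected by passing to $M^2$ or by coordinate changes with constant Jacobian.

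The following criterion adapts the cone argument of converse KAM theory \cite{mackay1985}.

\begin{lemma}\label{lem:cone}
Let $\Gamma$ be a quasiperiodic circle of an area-preserving map $F$. Suppose that, along $\Gamma$, $DF$ is close to the identity or is a product of two continuously varying shears. If a continuous field $\xi=(\sigma,1)$ satisfies
\[
\det\big(DF(z)\xi(z),\,\xi(F(z))\big)\neq0\qquad\text{for all } z\in\Gamma,
\]
then $\Gamma$ is not shearless.
\end{lemma}

\begin{proof}
The action of $DF(K(\theta))$ on angles has an increasing lift $\Psi_\theta$, continuous and periodic in $\theta$. It commutes with translation by $\pi$ and moves every angle by less than $2\pi$. Let $\alpha(\theta)$ be a continuous angle of $K'(\theta)$. It is periodic, because a simple rotational curve has turning number zero. We have $\Psi_\theta(\alpha(\theta))=\alpha(\theta+\rho)+2\pi j$ for a fixed integer $j$. Subtracting $\alpha(\theta)$ and averaging shows that $j=0$.

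Let $\varphi(\theta)\in(0,\pi)$ be the angle of $\xi$. By hypothesis $\Psi_\theta(\varphi(\theta))-\varphi(\theta+\rho)$ never vanishes. Suppose it is negative; the other case is symmetric. For every integer $k$,
\[
\varphi(\theta+\rho)\le\alpha(\theta+\rho)+k\pi\quad\Longrightarrow\quad\varphi(\theta)<\alpha(\theta)+k\pi .
\]
The closed set $\{\varphi\le\alpha+k\pi\}$ is thus backward invariant under an irrational rotation. It is either empty or the whole circle, and in the second case the inequality is strict everywhere. Hence $\xi$ is transverse to $\Gamma$, and we may take $\mathbf n=\xi/\det(K',\xi)$. Then $T(\theta)=\det(DF\,\mathbf n(\theta),\mathbf n(\theta+\rho))$ never vanishes, so its mean is nonzero.
\end{proof}

For $F=M$ and $\xi=(0,1)$ the determinant is $aw'(y')$. Therefore, for every $b$, \emph{each shearless curve meets a line $y=y_*$ with $w'(y_*)=0$}. We say that the shearless curve at $y_*$ is \emph{broken} if no shearless curve meets that line. With this definition, breakup requires the absence of all such curves, including asymmetric and meandering ones. By the symmetry $S$, the two external curves of the BNM are broken for the same parameters.

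We will also use Moser's twist theorem \cite[\S\S32--34]{siegel1971}. Let $\Omega$ be analytic with $\Omega'\ne0$ on a compact interval. An analytic exact area-preserving map $(\theta,I)\mapsto(\theta+\kappa\Omega(I),I)+\kappa f$ has a rotational invariant circle in that annulus if $f$ is small enough on a fixed complex neighborhood. The required smallness is independent of $\kappa$ for $0<|\kappa|\le1$.

\section{Breakup scenarios in parameter space}

Fix a critical point $y_*$ with $w_0w_2\ne0$ and a compact interval $J\subset(0,\infty)$. Let $\mathcal B(b)$ be the set of $a\in J$ for which the shearless curve at $y_*$ is broken, and let $\meas$ denote Lebesgue outer measure. The unperturbed shearless frequency $aw_0$ is a half-integer at
\[
a_k=\frac{k+1/2}{|w_0|},\qquad k=0,1,2,\dots
\]
From each of these values emerges a \emph{tongue}
\begin{equation}\label{eq:tongue}
\mathcal T_k(b)=\Big\{a_k\Big(1-\tau\,\frac{w_2}{8w_0}\,b^2\Big):\ 0<\tau<1\Big\}.
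\end{equation}

\begin{theorem}\label{thm:main}
The following statements hold as $b\to0$.
\begin{enumerate}
\item[(i)] Given $k$ and $\tau_0>0$, for all small $b$ the shearless curve at $y_*$ is broken at every point of $\mathcal T_k(b)$ with $\tau_0\le\tau\le1-\tau_0$. For the BNM this is locally uniform in $\epsilon$.
\item[(ii)] $\meas\big(\mathcal B(b)\setminus\bigcup_k\mathcal T_k(b)\big)=o(b^2)$.
\item[(iii)] For every integer $p\neq0$ and every $n$, $\meas\{a\in\mathcal B(b):|aw_0-p|\le b^{1/8}\}=O(b^n)$.
\end{enumerate}
In particular, if no $a_k$ is an endpoint of $J$,
\begin{equation}\label{eq:law}
\meas\mathcal B(b)=\frac{|w_2|}{8|w_0|}\Big(\sum_{a_k\in J}a_k\Big)\,b^2+o(b^2).
\end{equation}
\end{theorem}

The curves that we construct to prove (ii) and (iii) are analytic and have Diophantine rotation numbers. The theorem thus remains true if these properties are added to the definition of a shearless curve.

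For the BNM, let $n_\Lambda$ be the number of integers $k\ge0$ with $k+1/2<\Lambda$, and put
\[
\gamma=\begin{cases}\min\{1/8,\,1/(4\Lambda)\}&\text{if $\Lambda$ is an odd integer},\\ 0&\text{otherwise}.\end{cases}
\]

\begin{corollary}\label{cor:bnm}
Fix $\epsilon>0$, $\epsilon\ne1$, and $J=[a_-,1]$ with $0<a_-<\min\{1/2,1/(2\Lambda)\}$. For small $b$, no $a\in J$ has global transport. The set of $a\in J$ in each scenario has measure $(1+\epsilon)C b^2+o(b^2)$, with $C$ given in Table~\ref{tab:scen}. Moreover, scenario (d), in which the map has no shearless curve and no global transport, occurs on an open set of parameters $(a,b,\epsilon)$. This set contains
\begin{equation}\label{eq:example}
\epsilon=3-2\sqrt2,\qquad a=\frac12+\frac{1+\epsilon}{16}\,b^2
\end{equation}
for all small $b>0$.
\end{corollary}

\begin{table}[htb]
\centering
\begin{tabular}{|c|l|c|}
\hline
Scenario & Broken curves & $C$\\
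\hline
(a) & external only & $n_\Lambda^2/(4\Lambda^2)-\gamma$\\
(b) & central only & $1/8-\gamma$\\
(d) & all three, without global transport & $\gamma$\\
\hline
\end{tabular}
\caption{Leading coefficients of the breakup scenarios. Scenario (c) does not occur for small $b$.}
\label{tab:scen}
\end{table}

\begin{proof}
Moser's theorem gives invariant circles in any fixed strip where $w'\neq0$, uniformly for $a\in J$ and locally uniformly in $\epsilon$. This excludes global transport.

By Eq.~\eqref{eq:extrema}, each tongue lies to the right of its $a_k$. The central curve has one tongue in $J$, of width $(1+\epsilon)b^2/8$, starting at $a=1/2$. The external curves have $n_\Lambda$ tongues in $J$, of widths $(1+\epsilon)(2k+1)b^2/(4\Lambda^2)$, and these add up to $(1+\epsilon)n_\Lambda^2b^2/(4\Lambda^2)$. For small $b$, the central tongue meets an external one only if $a_k=1/2$, that is, $\Lambda=2k+1$. The overlap then has length $(1+\epsilon)\gamma b^2$. The table follows from parts (i) and (ii) of the theorem.

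In Eq.~\eqref{eq:example} we have $\Lambda=1$, with $\tau=1/2$ in the central tongue and $\tau=1/4$ in the external one. Part (i) applies to all three extrema in a neighborhood of this point. By Lemma~\ref{lem:cone}, there are no other shearless curves.
\end{proof}

The parameter $\epsilon$ decides which curves are more fragile. For $2-\sqrt3\le\epsilon\le2+\sqrt3$, $\epsilon\neq1$, we have $n_\Lambda=0$, and only the central curve breaks at order $b^2$. As $\epsilon\to0$, the ratio of the external to the central coefficient tends to $2$.

The central tongue agrees with earlier work. For the SNM, its edges match to leading order the exact collision curves $a=1/2$ and $b^2=4(1-1/(2a))$ \cite{shinohara1998,wurm2005}. For $\epsilon=0.1$ and $b=0.3259$, Eq.~\eqref{eq:tongue} puts its right edge at $a\approx0.5146$, and Ref.~\cite{grime2023} reports the period-two collision at $a=0.515$. Scenario (d), on the other hand, cannot be recognized by the escape test of Ref.~\cite{grime2023}, which attributes any confinement to a surviving shearless curve.

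\section{Collision of period-two orbits}

From now on we use $\lambda=aw_0$ as the parameter and write $c=w_2/(2w_0)$. The Hamiltonian field of $H(x,v)$ is $X_H=(H_v,-H_x)$, and its flow is $\Phi_H^t$. Error terms are estimated on fixed complex neighborhoods of compact sets, so they may be differentiated.

With $y=y_*+bu$, the map becomes
\[
u'=u-\sin2\pi x,\qquad x'=x+\lambda+c\lambda b^2u'^2+O(b^3u'^3).
\]
Choose a reference frequency $r\notin\mathbb Z$ and set
\begin{equation}\label{eq:scaling}
\kappa=crb^2,\quad \lambda=r+\kappa\mu,\quad A=\frac1{2\sin\pi r},\quad \psi=2\pi x-\pi r,\quad v=u-A\cos\psi .
\end{equation}
In the coordinates $(x,v)$, the map $(x,u)\mapsto(x+r,u-\sin2\pi x)$ is the rotation $\Theta_r(x,v)=(x+r,v)$. For bounded $\mu$ and $A$, it follows that
\begin{equation}\label{eq:nf}
M=\big(\id+\kappa X_G+O(b^3)\big)\circ\Theta_r ,
\end{equation}
where $G=\mu u+u^3/3$, that is,
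\begin{equation}\label{eq:G}
G=\frac{v^3}3+\Big(\mu+\frac{A^2}2\Big)v+\Big(Av^2+\mu A+\frac{A^3}4\Big)\cos\psi+\frac{A^2}2v\cos2\psi+\frac{A^3}{12}\cos3\psi .
\end{equation}

For $r=a_kw_0$, a half-integer, we have $A\cos\psi=\frac12\sin2\pi x$. The odd harmonics cancel in the second iterate, which on the cylinder is
\begin{equation}\label{eq:even}
F=M^2=\id+2\kappa\big(X_H+O(b)\big),\qquad H=\frac{v^3}3+m(x)v,\qquad m=\mu+\frac14\sin^22\pi x .
\end{equation}
The tongue \eqref{eq:tongue} corresponds to $\mu=-\tau/4$, which is the range where $m$ changes sign.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $\Gamma$ be a quasiperiodic circle meeting $y=y_*$. We show that it is not shearless. All choices below are uniform for $\tau\in[\tau_0,1-\tau_0]$ and locally uniform in $\epsilon$.

\emph{Confinement.} For large $|h|$, the level $H=h$ is a graph on which $|v|>1$. Its period $P=\int_0^1(v^2+m)^{-1}dx$ satisfies
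\[
P_h=-\int_0^12v(v^2+m)^{-3}dx\ne0 .
\]
By Moser's theorem there is a constant $V$ such that, for small $b$, $F$ has rotational invariant circles in $1<v<V$ and in $-V<v<-1$. The curve $\Gamma$ has a point with $|v|\le1/2$, whose $F$-orbit is dense in $\Gamma$. Hence $\Gamma\subset\{|v|\le V\}$.

\emph{A separating chain.} The function $m$ has four simple zeros, which give four saddles of $H$ on $v=0$. The segments of $v=0$ between them are heteroclinic orbits, with midpoints $x=0,1/4,1/2,3/4$. In the present coordinates,
\[
R_0(x,v)=(-x,v),\qquad R_1(x,v)=(1/2-x,v)+O(b^2).
\]
Thus each segment is crossed transversally by a curve of fixed points of $R_0$ or $R_1$.

The implicit function theorem, applied to $(F-\id)/(2\kappa)$, gives a unique fixed point of $F$ near each saddle, and it is hyperbolic. For $l=\lfloor1/(2|\kappa|)\rfloor$, the iterate $F^l$ converges in $C^1$ to $\Phi_H^{\pm1}$ on compact sets. Compact pieces of the invariant manifolds of these fixed points therefore converge to those of the saddles. In particular, along each segment an unstable branch of $F$ reaches the symmetry curve. The corresponding involution maps this arc to an arc of the stable manifold of the next fixed point, and the two arcs have a common endpoint.

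The eight arcs form a rotational closed curve $\Sigma$, which tends to $v=0$ as $b\to0$. (This chain is seen numerically for the SNM in Ref.~\cite{mugnaine2024}.) Every point of $\Sigma$ converges to a fixed point of $F$ in forward or backward time. Since $\Gamma$ is closed, invariant and free of periodic points, it does not meet $\Sigma$. Given any $\delta>0$, for small $b$ the curve $\Gamma$ therefore lies in one of the strips
\begin{equation}\label{eq:strips}
-\delta\le v\le V\qquad\text{or}\qquad-V\le v\le\delta .
\end{equation}

\emph{A tilted twist condition.} The vertical twist of $H$ is $2v$, which changes sign in both strips, so we tilt the vertical. For $\xi=(\sigma(x),1)$, Eq.~\eqref{eq:even} gives $\det(DF\,\xi,\xi\circ F)=2\kappa(W+O(b))$, where
\[
W=\det(DX_H\,\xi-D\xi\,X_H,\ \xi)=v\,(2+m''\sigma^2-\sigma'v)+2m'\sigma-m\sigma' .
\]
Take $\sigma=\pm\eta m'$, with $\eta>0$ so small that the factor multiplying $v$ lies in $[1,3]$ for $|v|\le V$. The last two terms equal $\pm\eta(2m'^2-mm'')$. Since $m=(1-2\tau-\cos4\pi x)/8$,
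\[
2m'^2-mm''=\frac{\pi^2}4\Big(1+\sin^24\pi x-(1-2\tau)\cos4\pi x\Big)\ge4\tau_0 .
\]
Set $\delta=\eta\tau_0$. With the upper sign, $W\ge\delta$ on the first strip in Eq.~\eqref{eq:strips}. With the lower sign, $W\le-\delta$ on the second. For small $b$, Lemma~\ref{lem:cone} shows in either case that $\Gamma$ is not shearless.
\end{proof}

\section{Persistence through the reconnection of separatrices}

To construct shearless curves we need a KAM theorem whose constants remain under control near a separatrix. The following one is proved in Appendix~\ref{app:kam}. The extremum of the frequency may be degenerate.

\begin{proposition}\label{prop:kam}
There are absolute constants $C_0,\bar s>0$ with the following property. Let $0<t\le1$ and $0<s\le\bar s$, and let $Y=[I_-,I_+]$ and $U$ be compact intervals of length at most $2$. Consider real analytic exact area-preserving maps
\[
F_\lambda(\theta,I)=\big(\theta+\Omega(I,\lambda),\,I\big)+tf(\theta,I,\lambda),\qquad\theta\in\mathbb T .
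\]
Assume that $\Omega$ and $f$ are holomorphic for $|\operatorname{Im}\theta|<s$, $\operatorname{dist}(I,Y)<s$, $\operatorname{dist}(\lambda,U)<ts$, and satisfy there
\[
|f|\le s^{C_0},\qquad|\Omega_I|\le t/s,\qquad s\le|\Omega_\lambda|\le1/s .
\]
Assume also that, for some $I_0\in Y$, the two differences $\Omega(I_0,\lambda)-\Omega(I_\pm,\lambda)$ are both $\ge ts$ throughout $U$, or both $\le-ts$ throughout $U$. Then $F_\lambda$ has an analytic shearless curve with Diophantine rotation number for all $\lambda\in U$ outside a set of measure at most $ts$.
\end{proposition}

The hypotheses on $\Omega$ remain true when $s$ is decreased. In our applications the resulting curves lie at distance $o(1)$ from $y=y_*$. They must then meet that line, by Lemma~\ref{lem:cone}.

The function $\Omega$ will come from a Hamiltonian $H$ depending analytically on parameters, one of which is a rescaled $\lambda$. Let $P$ be the period of a rotational orbit of energy $h$, counted negative if the orbit winds backward. We call a parameter point \emph{regular} if there is an orbit, of energy $h_0$, at which $P$ has a strict local extremum in $h$ and a nonzero derivative with respect to the rescaled $\lambda$.

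Near this orbit we use the action $I=\int_{h_0}^hP\,dh$, and the angle $\theta$ given by the flow time from a transversal divided by $P$. In these variables $\Phi_H^\kappa$ is $(\theta,I)\mapsto(\theta+\kappa/P,I)$. If $\lambda$ is rescaled by $\kappa$, then $\Omega=\mathrm{const}+\kappa/P$ satisfies the hypotheses of Proposition~\ref{prop:kam} with $t$ comparable to $|\kappa|$. One value of $s$ works on a whole neighborhood of the regular point.

Odd resonances lead to the Hamiltonian of the next lemma, which is proved in Appendix~\ref{app:period}.

\begin{lemma}\label{lem:period}
Let $q\geq1$ be an integer and
\begin{equation}\label{eq:odd}
H=\frac{v^3}3+\nu v-\beta\cos(2\pi qx),\qquad(\nu,\beta)\ne(0,0).
\end{equation}
Then $(\nu,\beta)$ is regular with respect to $\nu$, unless it lies on the reconnection curve $\nu<0$, $|\beta|=\frac23|\nu|^{3/2}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
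\emph{Scaling.} For small $t>0$, put
\[
\lambda=p+cpt\nu,\qquad y=y_*+\sqrt t\,v,\qquad\beta=\frac b{2\pi cp\,t^{3/2}} .
\]
The map is then the composition of the time-$cpt$ flows of $-\beta\cos2\pi x$ and of a function $v^3/3+\nu v+O(\sqrt t)$ independent of $x$. Truncating the Baker--Campbell--Hausdorff series (see, e.g., Ref.~\cite{benettin1994}) gives, for every $N$,
\begin{equation}\label{eq:bch}
M=\Phi_{H_N}^{cpt}+O(t^N),\qquad H_N=H+O(\sqrt t).
\end{equation}
Here $H$ is Eq.~\eqref{eq:odd} with $q=1$, and $H_N$ is analytic on the cylinder and in $(\nu,\beta,\sqrt t)$.

Let $\beta_0=1/(2\pi cp)$, and choose $\nu_1$ with $\frac23(\nu_1/2)^{3/2}>|\beta_0|$. We cover $|\lambda-p|\le b^{1/8}$ by windows with $t=2^jb^{2/3}=O(b^{1/8})$, so that $\beta=2^{-3j/2}\beta_0$. We take $|\nu|\le\nu_1$ for $j=0$, and $\nu_1/2\le|\nu|\le\nu_1$ for $j\ge1$. The pairs $(\nu,\beta)$ so obtained lie in a fixed compact set that avoids the origin. This set meets the reconnection curve at a single point $(\nu_0,\beta_0)$, which belongs to the window $j=0$.

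Outside any fixed neighborhood of that point, Lemma~\ref{lem:period} and compactness give finitely many charts in which Proposition~\ref{prop:kam} applies, with $f=O(b^{(N-1)/8})$. Take $s=b^n$ and $N$ large. The excluded measure, summed over all windows, is $O(b^n)$.

\emph{The period near reconnection.} Now let $j=0$ and let $\nu$ be near $\nu_0$. Add a constant to $H_N$ so that its two saddles have energies $\pm\Delta$. The function $\Delta(\nu,\sqrt t)$ is analytic, and at $(\nu_0,0)$ it vanishes while $\Delta_\nu\ne0$. Near the critical level, the way in which the separatrix arcs join to form a level set depends only on the signs of $h\pm\Delta$. As for $H$, there is thus a rotational orbit for each $|h|<|\Delta|$. For one sign of $\Delta$ it passes each saddle once, and for the other it is a meander that passes each saddle twice. For either sign its period has the form
\begin{equation}\label{eq:logs}
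|P|=-\ell_+\ln|\Delta-h|-\ell_-\ln|\Delta+h|+P_0,
\end{equation}
with $\ell_\pm$ and $P_0$ analytic in $(h,\nu,\sqrt t)$ near $(0,\nu_0,0)$.

To see this, use Morse coordinates at a saddle, in which the energy difference is $e=z_1z_2$ and the area form is $\varrho\,dz_1\wedge dz_2$. The passage time is $\int\varrho(z_1,e/z_1)\,dz_1/z_1$. On expanding $\varrho$ in a power series, the diagonal terms give an analytic multiple of $\ln|e|$ and the others give an analytic function. The travel times between the saddles are analytic. At $(0,\nu_0,0)$ we have $\ell_+=\ell_-=\ell>0$, since $(x,v)\mapsto(x+1/2,-v)$ exchanges the saddles of $H$.

For $|h|\le\frac34|\Delta|$ and $(\nu,t)\to(\nu_0,0)$, Eq.~\eqref{eq:logs} yields
\begin{gather*}
|P|=(2\ell+o(1))\ln\frac1{|\Delta|},\qquad|P(h)|-|P(0)|=-\ell\ln\Big(1-\frac{h^2}{\Delta^2}\Big)+o(1),\\
P_h=O(1/|\Delta|),\qquad\partial_\nu|P|=-(2\ell+o(1))\frac{\Delta\,\Delta_\nu}{\Delta^2-h^2}.
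\end{gather*}
At fixed action $I=\int_0^hP\,dh$, we have $\partial_\nu h=O(1/|P|)=o(1)$. So the derivative of $P$ in $\nu$ at fixed $I$ is also bounded above and below in modulus by constant multiples of $1/|\Delta|$.

\emph{KAM curves near reconnection.} Discard the parameters with $|\Delta|<b^n$, whose measure is $O(b^n)$. Cover the rest of the neighborhood by $O(\ln(1/b))$ intervals, on each of which $\Delta$ varies by at most ten percent. On each interval take $I_0=0$ and $I_\pm=\pm\ell|\Delta|\ln(1/|\Delta|)$, with $\Delta$ evaluated at one of its points. The endpoints $I_\pm$ correspond to $0.4<|h/\Delta|<0.6$. By the estimates above, $\Omega=p+cpt/P$ satisfies the hypotheses of Proposition~\ref{prop:kam} on the real domain, with $s$ a power of $b$.

The action-angle chart is obtained by flowing for a time $O(\ln(1/b))$. For small $b$, the Lipschitz constant of $X_{H_N}$ has a bound independent of $N$. By Gronwall's inequality and Eq.~\eqref{eq:logs}, the chart and $1/P$ extend holomorphically to a neighborhood of radius $b^{C}$ in $(\theta,I,\nu)$, with first and second derivatives at most $b^{-C}$. The exponent $C$ depends on $n$ but not on $N$. Since the chart has Jacobian one, its local inverse obeys bounds of the same kind.

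The hypotheses on $\Omega$ therefore hold on the complex domain with $s=b^{C'}$, where $C'\ge n$ is independent of $N$. By Eq.~\eqref{eq:bch}, $|f|\le b^{-C'}t^{N-1}$ after enlarging $C'$. We now choose $N$ so large that this is below $s^{C_0}$. The proposition excludes a total measure $O(tb^{n}\ln(1/b))=O(b^n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
By (iii), we may assume that $\operatorname{dist}(\lambda,\mathbb Z)\ge b^{1/8}$. Fix a large number $L$. Around each rational $r$ with denominator $2$ or $3$, we single out the window $|\mu|\le L$ in the notation of Eq.~\eqref{eq:scaling}. Outside these windows we take $r=\lambda$ and $\mu=0$.

\emph{Averaging.} In a window, let $H$ be the part of Eq.~\eqref{eq:G} that is invariant under $\Theta_r$. Outside the windows, let $H$ be the mean of $G$ in $x$. Solve
\[
\chi-\chi\circ\Theta_r^{-1}=G-H
\]
harmonic by harmonic, and let $d$ be the smallest divisor $|e^{2\pi ikr}-1|$ used, where $k\le3$. For bounded $A$ we have $\chi=O(1/d)$. Conjugating Eq.~\eqref{eq:nf} by $\Phi_\chi^\kappa$ gives
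\begin{equation}\label{eq:avg}
M=\Phi_H^\kappa\circ\Theta_r+O(b^3+b^4/d).
\end{equation}
Indeed, $M$ is then composed with the flows $\Phi_\chi^{-\kappa}$ and $\Phi^\kappa_{\chi\circ\Theta_r^{-1}}$. Their Hamiltonians differ by the bounded function $G-H$, so the second-order terms are $O(\kappa^2/d)$.

\emph{Outside the windows.} Here $(\theta,I)=(x,v)$, $t=b^2$, $Y=[-1,1]$ and
\[
\Omega=\lambda+\kappa(I^2+A^2/2).
\]
If $\operatorname{dist}(\lambda,\mathbb Z)\ge1/10$, then $1/d=O(1/(Lb^2))$, and so $f=O(b+1/L)$ with a constant independent of $L$. If $b^{1/8}\le\operatorname{dist}(\lambda,\mathbb Z)\le1/10$, then $A$, $u$ and $1/d$ are $O(b^{-1/8})$, and $G$ and $\chi$ are $O(b^{-1/2})$. The remainders in Eq.~\eqref{eq:avg} become $O(b^3A^4)+O(\kappa^2b^{-1})=O(b^{5/2})$, so $f=O(b^{1/2})$. In both cases $\Omega_\lambda=1+o(1)$, and $\Omega(\pm1,\lambda)-\Omega(0,\lambda)=\kappa$. Proposition~\ref{prop:kam}, applied to a bounded number of intervals, excludes a measure $O(L^{-1/C_0}b^2)$ for small $b$.

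\emph{Inside the windows.} For denominator $3$, $H$ is Eq.~\eqref{eq:odd} up to a shift of $x$, with $q=3$, $\nu=\mu+1/6$ and a fixed $\beta\ne0$. All values of $\mu$ but one are regular, by Lemma~\ref{lem:period}.

For denominator $2$, $H$ is given by Eq.~\eqref{eq:even}. If $\mu\notin[-1/4,0]$, then $m$ has no zeros. The orbits near $v=0$ are $v=h/m-h^3/(3m^4)+O(h^5)$, with period
\[
P=\int_0^1\frac{dx}m-h^2\int_0^1\frac{dx}{m^4}+O(h^4).
\]
At $h=0$ this has a strict extremum and $P_\mu=-\int_0^1m^{-2}dx\neq0$. So every $\mu$ outside the closed tongue is regular.

In both cases $\Theta_r$ preserves $H$ and the area below a rotational curve, so it maps each rotational orbit to itself. It commutes with the flow, and its second or third power is a translation by an integer. Hence it acts as $\theta\mapsto\theta+r$ in action-angle variables.

Remove from each window the values of $\mu$ within $1/L$ of the nonregular ones. The remaining compact set is covered by finitely many charts, in which Eq.~\eqref{eq:avg} gives $f=O(b)$. For fixed $L$, Proposition~\ref{prop:kam} excludes a measure $O(b^{2+1/C_0})$. Altogether,
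\[
\limsup_{b\to0}\,b^{-2}\meas\Big(\mathcal B(b)\setminus\bigcup_k\mathcal T_k(b)\Big)=O\big(L^{-1}+L^{-1/C_0}\big).
\]
Letting $L\to\infty$ proves (ii). Eq.~\eqref{eq:law} follows from (i) and (ii) on letting $\tau_0\to0$.
\end{proof}

\section{Conclusions}

We obtained the leading-order breakup diagram of each shearless curve of the BNM at small perturbation. Up to a set of measure $o(b^2)$, a curve is broken exactly in the tongues \eqref{eq:tongue}, where its period-two orbits form dipoles. Period-one reconnection affects a much wider range of parameters, of order $b^{2/3}$, but a shearless curve survives in all of that range except for a set smaller than any power of $b$.

The central and external tongues occupy different places in parameter space, which produces scenarios (a) and (b). Where they overlap, there is no shearless curve and transport is blocked by other invariant circles. The breakup of all shearless curves and the onset of global transport are thus distinct transitions.

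These results are asymptotic, and we give no explicit bound on the admissible $b$. They do not cover the limit $a\to0$, where one resonance involves all three extrema, or the external curves at $\epsilon=1$. They also do not describe the fractal boundary of scenario (c) found at larger $b$ in Ref.~\cite{grime2023}.

\appendix

\section{KAM theorem for shearless curves}\label{app:kam}

In this appendix we prove Proposition~\ref{prop:kam}. We use the Newton method for parameterized curves of Ref.~\cite{llave2005}, with $\lambda$ as a counterterm, and complex neighborhoods of the frequencies as in Ref.~\cite{poschel2001}. Characterizing shearless curves as critical points in a family of invariant curves goes back to Refs.~\cite{delshams2000,gonzalez2014}.

Changing the signs of $(\theta,I)$ and of $\lambda$ if necessary, we assume that $\Omega(I_0,\lambda)$ exceeds the endpoint values and that $\Omega_\lambda>0$. Let
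\[
\mathcal D=\{\rho:\operatorname{dist}(k\rho,\mathbb Z)\ge ts^4k^{-2}\text{ for all }k\ge1\}.
\]
Let $Z$ be the set of $(\rho,I)\in\mathbb R\times Y$ for which $\Omega(I,\lambda)=\rho$ has a real solution $\lambda_0(\rho,I)$ at distance at most $ts/2$ from $U$. This solution is unique and $1/s$-Lipschitz in $\rho$.

\medskip\noindent\textbf{Claim.} For $(\rho,I)\in Z$ with $\rho\in\mathcal D$, there are a real number $\lambda_\infty$ and an analytic rotational embedding $K$, both analytic in $I$, such that
\begin{equation}\label{eq:inv}
F_{\lambda_\infty}(K(\theta))=K(\theta+\rho),\qquad\det(\partial_\theta K,\partial_IK)\ne0 .
\end{equation}
Moreover, $\lambda_\infty-\lambda_0$ is bounded by $ts^5$ and is $1$-Lipschitz in $\rho$.

\medskip\noindent\emph{Proof of the claim.} Set
\[
e_j=s^{C_0(3/2)^j},\qquad N_j=3^js^{-2},\qquad r_j=\frac{s^4}{4N_j^3},\qquad s_j=\frac s4(1+2^{-j}).
\]
At step $j$, we let $(\rho,I)$ be complex, within $tr_j$ and $s^6$ respectively of a given real pair as in the claim. By Cauchy estimates and the implicit function theorem, $\lambda_0$ extends holomorphically to this set and varies there by at most $ts^3$. Also,
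\begin{equation}\label{eq:div}
|e^{2\pi ik\rho}-1|\ge ts^4k^{-2}\qquad\text{for }0<|k|\le N_j .
\end{equation}
A superscript $+$ denotes the shift $\theta\mapsto\theta+\rho$, and $\langle\cdot\rangle$ denotes the mean. The symbol $\lesssim$ allows a factor $(3^j/s)^C$, with $C$ independent of $C_0$ and $t$. It absorbs the Cauchy estimates, each taken with a loss of width $2^{-j}s/64$.

We construct $K_j$ and $\lambda_j$, holomorphic in $(\rho,I)$, starting from $K_0=(\theta,I)$ and $\lambda_0$. The inductive hypotheses are the following:
\begin{itemize}
\item $K_j-K_0$ is periodic and holomorphic for $|\operatorname{Im}\theta|<s_j+tr_j$;
\item its $C^1$ norm and $|\lambda_j-\lambda_0|/t$ are at most $e_0^{1/2}$;
\item the error $E=F_{\lambda_j}\circ K_j-K_j^+$ satisfies $|E|\le te_j$ for $|\operatorname{Im}\theta|<s_j$.
\end{itemize}
They hold for $j=0$, where $E=tf$. We drop the index $j$ on $K$.

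Let $Q$ be the matrix with columns $K'$ and $\mathbf n=(0,1/K_1')$, where $K_1$ is the first component of $K$. Then $\det Q=1$. Since $DF\,K'=K'^++E'$ and $\det DF=1$,
\[
(Q^+)^{-1}DF\,Q=\begin{pmatrix}1&T\\0&1\end{pmatrix}+O(E'),\qquad T=\frac{\partial_IF_1}{K_1'K_1'^+}=O(t/s).
\]
Put $\hat E=(Q^+)^{-1}E$ and $B=(Q^+)^{-1}\partial_\lambda F$. Exactness says that $\oint I\,d\theta$ is the same on $K^++E$ and on $K^+$. This identity and its $\lambda$-derivative give
\begin{equation}\label{eq:means}
\langle\hat E_2\rangle=-\langle E_2E_1'\rangle,\qquad\langle B_2\rangle=-\langle\det(E',\partial_\lambda F)\rangle .
\end{equation}

Define the truncated solution operator
\[
\mathcal Rg=\sum_{0<|k|\le N_j}\frac{g_k\,e^{2\pi ik\theta}}{e^{2\pi ik\rho}-1},
\]
where $g_k$ are the Fourier coefficients of $g$. By Eq.~\eqref{eq:div}, $|\mathcal Rg|\lesssim|g|/t$ on a smaller strip. We take $K_{j+1}=K+Q\zeta$ and $\lambda_{j+1}=\lambda_j+\hat\lambda$, where
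\[
\zeta_2=\mathcal R(\hat E_2+B_2\hat\lambda),\qquad\zeta_1=\mathcal R(\hat E_1+B_1\hat\lambda+T\zeta_2),\qquad\langle\hat E_1+B_1\hat\lambda+T\zeta_2\rangle=0 .
\]
The last equation determines $\hat\lambda$, whose coefficient is $\langle B_1+T\mathcal RB_2\rangle$. On the fixed strip $|\operatorname{Im}\theta|<s/8$ we have $B=(\Omega_\lambda(I,\lambda_0),0)+O(s^{-C}e_0^{1/2})$. By Eq.~\eqref{eq:div}, $T\mathcal RB_2=O(s^{-C}e_0^{1/2})$ on the real circle, uniformly in $j$. The coefficient therefore has modulus at least $s/2$ if $C_0$ is large. It follows that
\[
|\hat\lambda|\lesssim te_j,\qquad|\zeta|\lesssim e_j .
\]

The new error consists of four terms, each $\lesssim te_j^2$.
\begin{itemize}
\item The omitted mean $\langle\hat E_2\rangle+\langle B_2\rangle\hat\lambda$ is bounded by Eq.~\eqref{eq:means}.
\item The omitted Fourier tails come from functions $\lesssim te_j$. They carry a factor $\exp(-2\pi N_j2^{-j}s/64)$, which is at most $e_j$ if $\bar s$ is small in terms of $C_0$.
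\item The term $O(E')\zeta$ is bounded directly.
\item The Taylor remainder is bounded because the second derivatives of $F$ with respect to $(\theta,I,\lambda/t)$ are $\lesssim t$.
\end{itemize}
For large $C_0$, the new error is at most $te_{j+1}$ and the corrections sum to less than $e_0^{1/2}$. This closes the induction.

For real $\rho\in\mathcal D$ the iteration converges, and the limit is holomorphic in $I$ and real for real $I$. By Cauchy's estimate $\partial_IK$ is close to $(0,1)$, which gives Eq.~\eqref{eq:inv}. Finally, the $j$th correction $\hat\lambda$ is holomorphic in a disk of radius $tr_j$ about each admissible $\rho$. Its Lipschitz constant on these frequencies is thus $\lesssim e_j$, by Cauchy's estimate for nearby frequencies and by the bound on $|\hat\lambda|$ for distant ones. These constants sum to less than one. \hfill$\square$

\medskip\noindent\emph{Selection of a shearless curve.} The function $\lambda\mapsto\max_{I\in Y}\Omega(I,\lambda)$ is increasing, with slopes between $s$ and $1/s$. It maps $U$ onto an interval $U'$ of length at most $2/s$. Its inverse is $\lambda_*(\rho)=\min_I\lambda_0(\rho,I)$. For $\rho\in U'\cap\mathcal D$, define
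\[
\tilde\lambda(\rho)=\min\{\lambda_\infty(\rho,I):(\rho,I)\in Z\},
\]
so that $|\tilde\lambda-\lambda_*|\le ts^5$.

At a minimizing $I$ we have $0\le\lambda_0-\lambda_*\le2ts^5$, and hence $\Omega(I,\lambda_*)\ge\rho-2ts^4$. This excludes $I=I_\pm$, where $\Omega\le\rho-ts$. The minimum is therefore interior, and $\partial_I\lambda_\infty=0$. Differentiating Eq.~\eqref{eq:inv} in $I$ gives
\[
DF\,\partial_IK=(\partial_IK)^+ .
\]
The nonzero function $\det(\partial_\theta K,\partial_IK)$ is then invariant under the rotation, and so constant. Taking $\mathbf n$ proportional to $\partial_IK$ in Eq.~\eqref{eq:torsion} gives $T=0$. Thus $F_{\tilde\lambda(\rho)}$ has a shearless curve.

\medskip\noindent\emph{Measure estimate.} If $|\rho'-\rho|\le ts^3$, the minimizer $I$ for $\rho$ satisfies $(\rho',I)\in Z$. For such $\rho'\in U'\cap\mathcal D$ it follows that
\[
\tilde\lambda(\rho')\le\tilde\lambda(\rho)+(1+1/s)|\rho'-\rho| .
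\]
For more distant pairs we use $|\tilde\lambda-\lambda_*|\le ts^5$. Hence $\tilde\lambda-\lambda_*$ is $3/s$-Lipschitz on $U'\cap\mathcal D$. Extend it to $U'$ with the same bound and Lipschitz constant.

The extended function $\tilde\lambda$ is $4/s$-Lipschitz, and its image covers $U$ except for a length $2ts^5$. The complement of $\mathcal D$ has measure at most $4ts^4$ in each unit interval, so $\meas(U'\setminus\mathcal D)\le12ts^3$. The parameters of $U$ without a shearless curve therefore have measure at most $2ts^5+48ts^2\le ts$. \hfill$\square$

\section{Period function of the odd resonances}\label{app:period}

In this appendix we prove Lemma~\ref{lem:period}. The period does not depend on $q$ or on the sign of $\beta$, so we take $q=1$ and $\beta\ge0$. The level curves are
\[
\frac{v^3}3+\nu v=z,\qquad z=h+\beta\cos2\pi x .
\]
The period is $P=\partial_h\oint v\,dx$, and it is even in $h$. For $\nu\le0$, write $D=\frac23|\nu|^{3/2}$.

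For $\nu>0$, the solution $v(z,\nu)$ satisfies $v_z=1/(v^2+\nu)$ and $v_\nu=-vv_z$. Therefore
\[
v_{\nu\nu}=(v^2v_z)_z=(1-\nu v_z)_z=-\nu v_{zz},
\]
and the period obeys the Tricomi equation
\begin{equation}\label{eq:tricomi}
P_{\nu\nu}+\nu P_{hh}=0 .
\end{equation}
We also have $v^2+\nu\ge|z|^{2/3}$ and $|v|/(v^2+\nu)\le|z|^{-1/3}$.

\medskip\noindent\emph{Case $\nu>0$.} Fix $\nu_0>0$. In the half-plane $\nu\ge\nu_0$, Eq.~\eqref{eq:tricomi} is elliptic. The period $P=\int_0^1(v^2+\nu)^{-1}dx$ is positive and tends to zero at infinity. By the strong maximum principle, its maximum is attained only on the boundary, at some point $(h_0,\nu_0)$. Hopf's boundary lemma gives $P_\nu(h_0,\nu_0)<0$. The maximum is locally strict in $h$, since $P(\cdot,\nu_0)$ is analytic and not constant.

\medskip\noindent\emph{Case $\nu<0$, $\beta<D$.} For $|h|<D-\beta$, the middle root of the cubic defines a rotational orbit. Lagrange inversion gives
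\[
-P=\sum_{j\ge0}\binom{3j}{j}\,3^{-j}\,|\nu|^{-3j-1}\int_0^1(h+\beta\cos2\pi x)^{2j}\,dx .
\]
Termwise differentiation shows that $P_{hh}\ne0$ and $P_\nu\ne0$ at $h=0$.

\medskip\noindent\emph{Case $\nu\le0$, $\beta>D$.} By scaling we may take $\beta=1$. On the connected domain $\{\nu>0\}\cup\{\nu\le0,\ |h|<1-D\}$, the value $h$ is never critical. The level set is thus a single rotational curve throughout this domain. Consequently $P$ is analytic there and satisfies Eq.~\eqref{eq:tricomi}. For $|h|<1$, dominated convergence as $\nu\downarrow0$ gives
\begin{equation}\label{eq:cauchy}
P(h,0)=\int_0^1|3z|^{-2/3}dx,\qquad-P_\nu(h,0)=\partial_h\int_0^1\operatorname{sgn}(z)\,|3z|^{-1/3}dx .
\end{equation}

We show that all even Taylor coefficients of these two even functions are positive. For $-1<\sigma<0$, let $\mathcal A_-$ and $\mathcal A_+$ be the integrals of $|\zeta-h|^\sigma(1-\zeta^2)^{-1/2}$ over $(-1,h)$ and $(h,1)$, and let
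\[
\mathcal E_\pm=\int_1^\infty(\zeta\mp h)^\sigma(\zeta^2-1)^{-1/2}d\zeta .
\]
Cauchy's theorem for $(\zeta-h)^\sigma(1-\zeta^2)^{-1/2}$ in the upper half-plane gives
\[
\mathcal A_++e^{i\pi\sigma}\mathcal A_-+i\mathcal E_+-ie^{i\pi\sigma}\mathcal E_-=0 .
\]
Multiplying by $e^{-i\pi\sigma/2}$ and separating real and imaginary parts, we get
\[
\mathcal A_-+\mathcal A_+=\tan\frac{\pi|\sigma|}2\,(\mathcal E_++\mathcal E_-),\qquad\mathcal A_--\mathcal A_+=\cot\frac{\pi|\sigma|}2\,(\mathcal E_+-\mathcal E_-).
\]
All Taylor coefficients of $\mathcal E_+(h)$ are positive, and $\mathcal E_-(h)=\mathcal E_+(-h)$. The two integrals in Eq.~\eqref{eq:cauchy} are positive multiples of $\mathcal A_-+\mathcal A_+$ with $\sigma=-2/3$ and of $\mathcal A_--\mathcal A_+$ with $\sigma=-1/3$. This proves the assertion.

Now expand $P=\sum p_{j,k}h^{2j}(-\nu)^k$ at the origin. We have just shown that $p_{j,0}>0$ and $p_{j,1}>0$. Eq.~\eqref{eq:tricomi} gives $p_{j,2}=0$ and
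\[
(k+3)(k+2)\,p_{j,k+3}=(2j+2)(2j+1)\,p_{j+1,k},
\]
so all the coefficients are nonnegative. The functions $P_{hh}(0,\nu)$ and $-P_\nu(0,\nu)$ are thus power series in $-\nu$ with nonnegative coefficients and positive constant terms. By Pringsheim's theorem, such a series is singular at the positive end of its interval of convergence. Both functions are analytic as long as $D<1$, so the series converge on that whole range. Hence $P_{hh}(0,\nu)>0$ and $P_\nu(0,\nu)<0$, and the point is regular. \hfill$\square$

\end{document}
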